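\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hX}{\widehat{X}}

\begin{document}

\title{Widder's representation theorem for arbitrary\\ strictly local regular Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Widder's theorem describes nonnegative solutions of the heat equation by their initial measures. We prove a version of it on every symmetric, regular, strictly local Dirichlet space, assuming no Harnack inequality, heat kernel or cutoff condition. The initial measure lives on an entrance space in general, and on the space itself if the semigroup is Feller. We also characterize the spaces on which the theorem takes its strongest form and, among the connected ones, those on which nonnegative solutions are determined by their initial values.
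\end{abstract}

\tableofcontents

\section{Introduction}

In this article we prove a form of Widder's theorem which is valid on every symmetric, regular, strictly local Dirichlet space. We then determine what must be assumed to put the theorem in its familiar shape.

Let us recall the classical situation. Widder \cite{W} showed that a nonnegative solution of $\partial_t u=\Delta u$ on $(0,T)\times\R$ is the Gauss--Weierstrass integral $P_t\nu$ of a unique positive measure; see \cite{Ar} for $\R^n$. On a domain or a manifold, heat may also arrive from the boundary or from infinity, and the formula becomes
\begin{equation}\label{rep}
u(t)=P_t\nu+h(t),
\end{equation}
where the remainder $h$ is nonnegative and starts from zero.

Ancona and Taylor \cite{AT} obtained \eqref{rep} in axiomatic potential theory. Eldredge and Saloff-Coste \cite{ES} proved it for local weak solutions on a connected, locally connected Dirichlet space $X$, under four hypotheses. These are a local parabolic Harnack inequality, a continuous heat kernel, the convergence $P_tf\to f$ at every point for $f\in C_c(X)$, and the existence of suitable cutoff functions. In their theorem $\nu$ is a Radon measure on $X$, and $h$ remains a local weak solution when it is extended by zero to negative times.

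As far as we know, this is still the most general Widder theorem for local Dirichlet spaces. Its hypotheses exclude many degenerate operators, and many Brownian motions on the infinite dimensional torus. Hou and Saloff-Coste \cite{HS1,HS2} have since proved regularity theorems for local weak solutions, with cutoff and off-diagonal conditions in place of a Harnack inequality. For Widder theorems for nonlocal operators on $\R^n$, see \cite{BPSV,GQSV}.

Our main result, Theorem \ref{main}, establishes \eqref{rep} with none of the four hypotheses and with no connectedness assumption. The measure $\nu$ is unique and lives on a set $\hX\supset X$ of generalized starting points of the diffusion. The remainder tends to zero in $L^1(F_n)$, for explicit sets $F_n\uparrow X$ which do not depend on $u$. The examples of Section \ref{examples} show that $\hX$ cannot in general be replaced by $X$, nor $F_n$ by arbitrary compact sets, and that $h$ need not extend by zero. Three further results complete the picture.
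\begin{enumerate}
\item If $P_tf$ is continuous and tends pointwise to $f$ for $f\in C_c(X)$, then $\nu$ can be taken on $X$, and $h$ is a local weak solution tending to zero in $L^1_\loc$. The Harnack inequality by itself makes $h$ extend by zero (Theorem \ref{onX}). In particular, the last two hypotheses of \cite{ES} follow from the first two. For the pointwise convergence, this settles a question left open in \cite[Section 3]{ES}.
\item Conversely, the Harnack inequality and the continuity of the heat kernel are together \emph{equivalent} to the strongest local form of Widder's theorem (Theorem \ref{converse}).
\item In the setting of \cite{ES}, the remainder always vanishes if and only if $p(s,o,y)/p(t,o,y)\to0$ as $y\to\infty$ for all $0<s<t$ (Theorem \ref{unique}).
\end{enumerate}
We do not represent a nonzero remainder by a boundary integral. For results of that kind on manifolds, see \cite{M,MM}.

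Several ingredients come from earlier work. The minimality of the heat semigroup, the approximation in Proposition \ref{extend} and the uniqueness argument in Theorem \ref{onX} follow \cite{ES,GH}. The representation of bounded entrance laws is part of the Ray--Knight theory \cite{Sh}, and related abstract decompositions are found in \cite{D,GG}. Building cutoff functions from the semigroup is an idea taken from \cite{AB}, and Step 3 in Section \ref{converse-sec} uses the commutator method of \cite{HS2}.

\section{Definition of local weak solutions and of the entrance space}

Throughout, $X$ is a locally compact separable metric space, $\mu$ is a Radon measure with full support, and $(\E,\D)$ is a symmetric, regular, strictly local Dirichlet form on $L^2=L^2(X,\mu)$. Our reference is \cite{FOT}, where such forms are called strongly local. Nothing else is assumed unless we say so.

Let $L\ge0$ be the generator and $P_t=e^{-tL}$. We write $\E(f)=\E(f,f)$ and $\E_1(f)=\E(f)+\|f\|_2^2$. The symbol $(f,g)$ denotes both $\int fg\,d\mu$ and the pairing of $\D^*$ with $\D$. Inequalities between functions are meant almost everywhere. The notation $V\Subset U$ means that $V$ is open and has compact closure in $U$.

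For $U$ open, $\D(U)$ is the closure of $\D\cap C_c(U)$ in $\D$, and $P^U_t$ is its semigroup, with the convention $P^U_tf=P^U_t(1_Uf)$. We use the following standard facts. A function $f\in\D$ belongs to $\D(U)$ if it has compact support in $U$, or if $0\le f\le g$ for some $g\in\D(U)$. If $f\in\D$ is constant on $U$ and $g\in\D(U)$, then $\E(f,g)=0$. If $U_n\uparrow U$ and $f\ge0$, then $P^{U_n}_tf\uparrow P^U_tf$.

For a compact interval $J$, let $W^{1,2}(J)$ be the Hilbert space of $u\in L^2(J;\D)$ with $u'\in L^2(J;\D^*)$. It embeds continuously in $C(J;L^2)$, and its elements satisfy $(u,v)'=(u',v)+(v',u)$; see \cite[\S25]{Wl}.

\begin{definition}
Let $I$ be an open interval and $U\subset X$ an open set. A function $u$ on $I\times U$ is a \textbf{local weak solution}, or simply a \textbf{solution}, if the following holds. For every compact interval $J\subset I$ and every $V\Subset U$, there is $u^\sharp\in W^{1,2}(J)$ which equals $u$ on $J\times V$ and satisfies, for almost every $t\in J$,
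\begin{equation}\label{weak}
(\partial_tu^\sharp(t),g)+\E(u^\sharp(t),g)=0\qquad\text{for all }g\in\D(V).
\end{equation}
\end{definition}

Since $\D(V)$ is separable, this is the notion used in \cite{ES}. We always take the version of $u$ which is continuous from $I$ to $L^2_\loc(U)$, and we write $u$ for $u^\sharp$ when the choice is immaterial. Constants are solutions, and $P^U_tf$ is a solution on $(0,\infty)\times U$ for $f\in L^2$.

Let $u$ be a nonnegative solution on $(0,T)\times U$. A Radon measure $\nu_0$ on $U$ is the \textbf{trace} of $u$ if $(u(t),f)\to\int f\,d\nu_0$ as $t\downarrow0$ for all $f\in C_c(U)$. We say that $u$ \textbf{extends by zero} if setting $u(t)=0$ for $t\le0$ produces a solution on $(-\infty,T)\times U$.

Fix a diffusion process associated with $(\E,\D)$. Its transition kernels, and those of the process killed on leaving $U$, are versions of $P_t$ and $P_t^U$, and we denote them by the same symbols. They act on measures by $P_t\eta=\int P_t(x,\cdot)\,\eta(dx)$. By symmetry, this is consistent with identifying a function $f\ge0$ with the measure $f\mu$, as we shall do.

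A \textbf{bounded entrance law} is a family $\eta=(\eta_t)_{t>0}$ of positive measures on $X$ such that $P_r\eta_t=\eta_{t+r}$ and $|\eta|:=\lim_{t\downarrow0}\eta_t(X)<\infty$. We quote the following result.

\begin{theorem}[{\cite[\S40]{Sh}}]\label{ray}
There are a measurable space $E\supset X$ and kernels $P_t(\xi,\cdot)$ from $E$ to $X$, extending the transition kernels, such that
\[
\nu\longmapsto P\nu,\qquad P_t\nu=\int_EP_t(\xi,\cdot)\,\nu(d\xi),
\]
is a bijection from the finite positive measures on $E$ onto the bounded entrance laws. Moreover $|P\nu|=\nu(E)$.
\end{theorem}

The theorem is usually stated for conservative right processes. The form above is obtained by adjoining a cemetery point to $X$ and deleting it from the resulting entrance space.

Some points of $E$ describe entrance from infinity, and we want to leave their contribution in the remainder. Fix open sets $V_1\Subset V_2\Subset\cdots$ with union $X$. For a bounded entrance law $\eta$, put
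\[
\eta^n_t=\lim_{s\downarrow0}P^{V_n}_{t-s}\eta_s,\qquad \eta^\circ_t=\lim_{n\to\infty}\eta^n_t .
\]
The first limit is decreasing and the second is increasing.

\begin{definition}
The \textbf{interior entrance space} is $\hX=\{\xi\in E:(P\delta_\xi)^\circ=P\delta_\xi\}$. We also set
\[
F_n=\{x\in X: P^{V_n}_{1/n}1(x)\ge1/2\}.
\]
\end{definition}

Thus $\xi\in\hX$ when the diffusion issued from $\xi$ begins its life inside a compact subset of $X$. The set $F_n$ is contained in $V_n$, and $F_n\uparrow X$ by the continuity of the paths.

\section{Assumptions}

The main theorem requires none of the conditions in this section. They serve to sharpen its conclusion.
\begin{itemize}
\item[(H)] $X$ is locally connected and the \textbf{parabolic Harnack inequality} holds. That is, given a connected open set $U$, a compact $K\subset U$ of positive measure and $0<a<b<c<d<T$, there is a constant $C$ such that all nonnegative solutions on $(0,T)\times U$ satisfy
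\[
\esssup_{[a,b]\times K}u\le C\essinf_{[c,d]\times K}u.
\]
\item[(C)] $P_t$ has a heat kernel $p(t,x,y)$ which is continuous on $(0,\infty)\times X\times X$.
\item[(F)] For $f\in C_c(X)$, each $P_tf$ has a continuous version, and these versions converge pointwise to $f$ as $t\downarrow0$.
\item[(S)] For $f\in C_c(X)$, we have $P_tf\to f$ in $L^\infty_\loc(X)$ as $t\downarrow0$.
\end{itemize}
Conditions (H) and (C) are Assumptions 2 and 3 of \cite{ES}. Condition (F) is a weak Feller property, and does not require a density. Under (F), the continuous versions define a sub-Markov kernel $P_t^*$, and for a Radon measure $\nu_0$ on $X$ the measure $P^*_t\nu_0$ is given by
\[
\int f\,d(P^*_t\nu_0)=\int P_tf\,d\nu_0,\qquad 0\le f\in C_c(X).
\]
If (C) also holds, then $P^*_t\nu_0$ is the function $\int p(t,\cdot,y)\,\nu_0(dy)$.

In the terminology of \cite{ES}, a function $\psi:X\to[0,1]$ is a \textbf{nice cutoff function in $U$} if it has compact support in $U$ and $\psi\D\subset\D$. Multiplication by $\psi$ is then bounded on $\D$, by the closed graph theorem, and hence on $\D^*$. The open set $U$ is \textbf{nice} if, for every compact $K\subset U$, some such $\psi$ equals $1$ near $K$.

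\begin{proposition}\label{implications}
\begin{enumerate}
\item[(a)] Condition {\rm(S)} is equivalent to each of the statements
\begin{align}
P^V_t1&\to1\quad\text{in }L^\infty_\loc(V)\text{ as }t\downarrow0,\text{ for all }V\Subset X,\label{S1}\\
P_t1_V&\to1\quad\text{in }L^\infty_\loc(V)\text{ as }t\downarrow0,\text{ for all }V\Subset X.\label{S2}
\end{align}
\item[(b)] Under {\rm(S)}, every open set is nice.
\item[(c)] Each of {\rm(F)} and {\rm(H)} implies {\rm(S)}. Consequently {\rm(H)} and {\rm(C)} together imply {\rm(F)}.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app-cutoff}. The proposition shows that Assumptions 4 and 5 of \cite{ES} follow from Assumptions 1--3 of that paper.

\section{Examples}\label{examples}

The first family of examples illustrates the range of the results of Section \ref{widder-sec}. The other three show the limits of what can be true in general.

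\subsection{Gaussian semigroups in infinite dimensions}\label{ex-torus}

Let $X=\R^k\times\T^\infty$ with Haar measure, where $\T=\R/2\pi\mathbb Z$. Let $A=(a_{ij})$ be an infinite symmetric positive definite matrix, and let $\E$ be the closure of $\int\sum a_{ij}\partial_if\,\partial_jg\,d\mu$ on smooth compactly supported functions of finitely many coordinates. Then $P_t$ is convolution with a Gaussian measure $\mu^A_t$, and (F) holds for every $A$.

By contrast, take $A$ diagonal and let $N(s)=\#\{i:a_{ii}\le s\}$. Then (C) requires $\log N(s)=o(s)$, and (H) requires $N(s)=o(s)$; see \cite{BS} and \cite[Section 4.3]{ES}. Proposition \ref{torus} gives the classical form of Widder's theorem for all $A$.

\subsection{A remainder which does not extend by zero}\label{ex-extend}

Let $X=(0,\infty)\times\T^\infty$ and $-L=\partial_x^2+\sum_j\sqrt j\,\partial_j^2$, with the Dirichlet condition at $x=0$. The torus factor has the continuous heat kernel
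\[
q_t(\theta)=\prod_{j\ge1}\Big(1+2\sum_{n\ge1}e^{-tn^2\sqrt j}\cos n\theta_j\Big).
\]
So (C) and (F) hold, and with them all the hypotheses of \cite{ES} except (H). The solution $u=t^{-1/2}e^{-x^2/4t}q_t(\theta)$ tends to zero in $L^1_\loc(X)$, so it is its own remainder. However,
\[
\|q_t\|_2^2=q_{2t}(0)\ge(1+2e^{-2})^{\lfloor t^{-2}\rfloor}.
\]
Thus the norm of $u(t)$ in $L^2([1,2]\times\T^\infty)$ tends to infinity as $t\downarrow 0$, and $u$ does not extend by zero.

\subsection{Different initial measures with the same trace}\label{ex-collapse}

Let $X$ be the flat torus $\T^3$ with a closed segment $S$ collapsed to a point. Keep Lebesgue measure and the Dirichlet integral on $H^1(\T^3)$. Since $S$ has zero capacity, the smooth functions which are constant near $S$ form a core, and the form is regular on $X$. Compact sets and connected open sets of $X$ have preimages of the same kind in $\T^3$, so (H) holds.

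The heat kernels of $\T^3$ with poles $y\in S$ are distinct solutions with the same trace on $X$. Their remainders vanish, because the total mass of a solution on a compact space is constant. Hence the initial data cannot be recorded on $X$.

\subsection{A solution without a trace}\label{ex-polar}

Write the half-space $\R^3_+=\{x_3>0\}$ in polar coordinates $(r,\omega)$ and adjoin the points with $r=0$. This gives $X=[0,\infty)\times S^2_+$, where $S^2_+$ is the open hemisphere. Keep Lebesgue measure and the Dirichlet integral on $H^1_0(\R^3_+)$. Smooth compactly supported functions of $(r,\omega)$ have gradient $O(1/r)$ and belong to $H^1_0(\R_+^3)$, so the form is regular on $X$. Condition (C) holds.

The solution $u=x_3t^{-5/2}e^{-|x|^2/4t}$ has mass of order $t^{-1/2}$ on the compact set $\{r\le1,\ \omega_3\ge1/2\}$, so it has no trace. Suppose $\eta\le u$ is a bounded entrance law. Since $P_t1\le x_3/\sqrt t$,
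\[
\eta_{t+s}(X)\le\frac{\epsilon|\eta|}{\sqrt t}+\int_{\{x_3>\epsilon\}}u(s)\,d\mu .
\]
Letting $s\to0$ and then $\epsilon\to0$ gives $\eta=0$. So the remainder in Theorem \ref{main} is $u$ itself, and it does not tend to zero in $L^1_\loc(X)$.

\section{Properties of local weak solutions and entrance laws}

We begin with the minimality of the heat semigroup. It is known from \cite{GH,ES}; we include a short proof to make clear that no cutoff functions are needed.

\begin{lemma}\label{minimal}
If $u$ is a nonnegative solution on $I\times U$ and $s<t$ lie in $I$, then $P^U_{t-s}u(s)\le u(t)$.
\end{lemma}

\begin{proof}
It suffices to prove this with $P^V$ in place of $P^U$, for $V\Subset U$. After convolution in time we may assume $u^\sharp\in C^1([s,t];\D)$. Let $g(r)=P^V_{r-s}u(s)$ and
\[
z=\big(g-(u^\sharp)^+\big)^+=1_V(g-u^\sharp)^+ .
\]
For $r>s$ we have $z(r)\in\D(V)$, because $0\le z\le g$. Since $(u^\sharp)^-$ vanishes on $V$,
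\[
\frac12\frac{d}{dr}\|z\|_2^2=-\E(g-u^\sharp,z)=-\E\big(g-(u^\sharp)^+,z\big)\le0 .
\]
As $z(s)=0$, it follows that $z(t)=0$.
\end{proof}

Suppose a family of measures $v(t)$ on $X$ satisfies $P_{t-s}v(s)\le v(t)$. Then $v(t)(V_n)\ge\int P^{V_n}_{t-s}1\,dv(s)$, and therefore
\begin{equation}\label{mass}
v(s)(F_n)\le2\,v(t)(V_n),\qquad 0<s<t\le1/n .
\end{equation}

Next, for a nice cutoff function $\psi$, define
\[
Q_\psi(f)=\|\psi f\|_2^2+\int f^2\,d\Gamma(\psi),\qquad B_\psi(f,g)=\E(\psi f,g)-\E(f,\psi g),
\]
where $\Gamma$ is the energy measure. Appendix \ref{app-energy} records the properties of these forms. The important one is that $Q_\psi$, unlike $\E$, is increasing on nonnegative functions.

\begin{lemma}\label{calculus}
Let $u$ be a solution on $I\times U$ and $\psi$ a nice cutoff function in $U$. Then $\psi u\in W^{1,2}(J)$ for compact intervals $J\subset I$, and
\begin{equation}\label{derivative}
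((\psi u)',g)=-\E(u,\psi g),\qquad g\in\D .
\end{equation}
If $s<t$, $\delta>0$, $[s-\delta,t]\subset I$ and $f\in L^2$, then
\begin{gather}
\int_s^t\E_1(\psi u(r))\,dr\le\Big(1+\frac1{2\delta}\Big)\int_{s-\delta}^tQ_\psi(u(r))\,dr,\label{cacc}\\
(\psi u(t),f)-(\psi u(s),P_{t-s}f)=\int_s^tB_\psi(u(r),P_{t-r}f)\,dr.\label{duhamel}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{derivative} is \eqref{weak} with the test function $\psi g$. Taking $g=\psi u$ and using \eqref{Qid}, we get
\[
\frac12\frac d{dr}\|\psi u\|_2^2=Q_\psi(u)-\E_1(\psi u).
\]
Integrate over $[s',t]$ and average over $s'\in[s-\delta,s]$ to obtain \eqref{cacc}. For \eqref{duhamel}, differentiate $r\mapsto(\psi u(r),P_{t-r}f)$.
\end{proof}

\begin{lemma}[Gluing in time]\label{glue}
Let $U$ be nice. Suppose that $v$ is continuous from $(a,c)$ to $L^2_\loc(U)$, and that $\psi v\in L^2_\loc((a,c);\D)$ for all nice cutoff functions $\psi$ in $U$. If $v$ is a solution on $(a,b)\times U$ and on $(b,c)\times U$, then it is a solution on $(a,c)\times U$.
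\end{lemma}

\begin{proof}
Let $\psi_1$ be nice in $U$ and equal to $1$ near $\supp\psi$. On both sides of $b$, the derivative of $\psi v$ is $g\mapsto-\E(\psi_1v,\psi g)$, which is square integrable near $b$ with values in $\D^*$. There is no jump at $b$, so $\psi v\in W^{1,2}(J)$ for all compact $J\subset(a,c)$. It satisfies \eqref{weak} on open sets where $\psi=1$.
\end{proof}

The next lemma allows us to take limits of solutions which are not locally bounded.

\begin{lemma}[Dominated compactness]\label{compact}
Let $U$ be nice and let $(v_n)$ be a sequence of functions. Suppose that for every interval $J\Subset I$ and every $V\Subset U$ there is a solution $u$ on $J\times V$ such that, for all large $n$, $v_n$ is a solution on $J\times V$ with $0\le v_n\le u$. Then there is a solution $v$ on $I\times U$ such that, along a subsequence, $v_n(t)\to v(t)$ weakly in $L^2_\loc(U)$ for every $t\in I$.
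\end{lemma}

\begin{proof}
Take $\psi,\psi_1$ as in the last proof and $[a,b]\subset I$. By \eqref{cacc} and the inequality $Q_{\psi_1}(v_n)\le Q_{\psi_1}(u)$, the functions $\psi_1v_n$ are bounded in $L^2([a,b];\D)$ for large $n$. By \eqref{derivative}, the functions $\psi v_n$ are bounded in $W^{1,2}([a,b])$. A diagonal argument gives weak convergence in these spaces, for a sequence of intervals and cutoff functions exhausting $I\times U$. Both \eqref{weak} and evaluation at a fixed time pass to weak limits.
\end{proof}

\begin{proposition}\label{extend}
Assume {\rm(H)}. If a nonnegative solution $h$ on $(0,T)\times U$ tends to zero in $L^1_\loc(U)$ as $t\downarrow0$, then it extends by zero.
\end{proposition}

\begin{proof}
All open sets are nice, by Proposition \ref{implications}. Choose $U_n\Subset U$ increasing to $U$, and $\epsilon_n\downarrow0$ with $\int_{U_n}h(\epsilon_n)\,d\mu\to0$. Put $v_n(t)=0$ for $t\le\epsilon_n$, and
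\[
v_n(t)=h(t)-P^{U_n}_{t-\epsilon_n}h(\epsilon_n),\qquad t>\epsilon_n .
\]
By Lemmas \ref{minimal} and \ref{glue}, $v_n$ is a nonnegative solution on $(-\infty,T)\times U_n$. For $t>0$ we have $v_n(t)\le h(t)$ and $v_n(t)\to h(t)$ in $L^1_\loc(U)$.

Each point of $U$ has a compact neighborhood $K$ contained in a connected $V\Subset U$. Let $0<b<c<d<T$. After a shift of time, (H) bounds $v_n$ on $[0,b]\times K$ by $C\essinf_{[c,d]\times K}h$, for all large $n$. Now apply Lemma \ref{compact} with constants as the dominating solutions.
\end{proof}

We turn to the entrance space.

\begin{lemma}\label{entrance}
Let $\sigma,\rho$ be finite positive measures on $E$.
\begin{enumerate}
\item[(a)] $(\sigma-\rho)^+(E)\le\liminf_{s\downarrow0}(P_s\sigma-P_s\rho)^+(X)$.
\item[(b)] $\hX$ is measurable and contains $X$, and $(P\sigma)^\circ=P(1_{\hX}\sigma)$.
\item[(c)] If $\sigma$ is carried by $\hX$, then $\lim_{n\to\infty}\limsup_{s\downarrow0}P_s\sigma(X\setminus F_n)=0$.
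\end{enumerate}
\end{lemma}

\begin{proof}
First note that $P\sigma\le P\rho$ implies $\sigma\le\rho$. Indeed, $P\rho-P\sigma$ is then a bounded entrance law, and Theorem \ref{ray} applies to it.

(a) The measures $\theta_s=(P_s\sigma-P_s\rho)^+$ satisfy $P_r\theta_s\ge\theta_{s+r}$. So $P_{t-s}\theta_s$ increases, as $s\downarrow0$, to a bounded entrance law $P_t\kappa$ with $\kappa(E)\le\liminf_s\theta_s(X)$. We have $P\sigma\le P(\rho+\kappa)$, and hence $\sigma\le\rho+\kappa$.

(b) Let $\eta$ be a bounded entrance law. Dominated convergence gives $P^{V_n}_r\eta^n_t=\eta^n_{t+r}$. Since $P_r^{V_n}(x,\cdot)\uparrow P_r(x,\cdot)$, it follows that $\eta^\circ$ is a bounded entrance law. From $\eta^n\le\eta^\circ\le\eta$ we get $(\eta^\circ)^n=\eta^n$, and so $\eta^{\circ\circ}=\eta^\circ$.

Take $\eta=P\delta_\xi$. By the opening remark $\eta^\circ=c(\xi)\eta$ for a number $c(\xi)$, and $c(\xi)^2=c(\xi)$. Thus $c=1_{\hX}$. This function is measurable, because $c(\xi)=|\eta^\circ|$ is an iterated monotone limit of measurable functions of $\xi$. Integrating in $\xi$ gives the formula for $(P\sigma)^\circ$. If $\xi\in X$, then $\eta^n_t\ge P^{V_n}_t\delta_\xi$, so $\xi\in\hX$.

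(c) Let $\eta=P\sigma$, so that $\eta^\circ=\eta$. For $s\le1/n$,
\[
\tfrac12\eta_s(X\setminus F_n)\le\int\big(1-P^{V_n}_{1/n}1\big)\,d\eta_s\le|\eta|-\eta^n_{2/n}(X).
\]
For each $t>0$ we have $\liminf_n\eta^n_{2/n}(X)\ge\lim_n\eta^n_t(X)=\eta_t(X)$. Hence the right side tends to zero.
\end{proof}

\section{Widder's theorem}\label{widder-sec}

We can now state and prove the representation in full generality.

\begin{theorem}[Widder's theorem, general version]\label{main}
Let $u$ be a nonnegative solution on $(0,T)\times X$. There is a unique positive measure $\nu$ on $\hX$ such that
\begin{equation}\label{main-eq}
u(t)=P_t\nu+h(t),\qquad0<t<T,
\end{equation}
where $h\ge0$ and
\begin{equation}\label{hzero}
\lim_{t\downarrow0}\int_{F_n}h(t)\,d\mu=0\qquad\text{for every }n .
\end{equation}
The measure $\nu$ is $\sigma$-finite, and it is the largest measure on $\hX$ with $P_t\nu\le u(t)$ for $0<t<T$. If $X$ is nice, then $P_t\nu$ and $h$ are solutions on $(0,T)\times X$.
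\end{theorem}

We call $\nu$ the \textbf{initial measure} of $u$, and $h$ its \textbf{remainder}.

\begin{proof}
Choose $t_k\downarrow0$ in $(0,T)$, and weights $a_{jk}>0$ such that
\[
\Lambda(v)=\sum_{j,k}a_{jk}\,v(t_k)(V_j)
\]
is finite for $v=u$. The functional $\Lambda$ is strictly positive on nonzero entrance laws. If $P\nu\le u$, the strictly positive function $\xi\mapsto\Lambda(P\delta_\xi)$ is $\nu$-integrable, so $\nu$ is $\sigma$-finite.

\emph{Existence.} Set $h_0=u$. Given $h_{j-1}$, consider the finite measures $\sigma$ on $\hX$ with $P\sigma\le h_{j-1}$ on $(0,T)$. Choose one, $\nu_j$, for which $\Lambda(P\nu_j)$ is at least half the supremum, and put $h_j=h_{j-1}-P\nu_j$. Let $\nu=\sum_j\nu_j$ and $h=u-P\nu\ge0$. Since $\sum_j\Lambda(P\nu_j)\le\Lambda(u)$, the suprema tend to zero. Therefore
\begin{equation}\label{maximal}
\text{no nonzero finite measure $\sigma$ on $\hX$ satisfies $P\sigma\le h$ on $(0,T)$.}
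\end{equation}
Lemma \ref{minimal} and the identity $P_{t-s}P_s\nu=P_t\nu$ also give $P_{t-s}h(s)\le h(t)$.

Suppose that \eqref{hzero} fails for some $n$. Then there are $\delta>0$, times $s_k\downarrow0$ and functions $0\le f_k\le1_{F_n}h(s_k)$ with $\|f_k\|_1=\delta$. Let $g_k(t)=P^{V_n}_{t-s_k}f_k$. For $s_k<t<T$,
\[
0\le g_k(t)\le1_{V_n}h(t)\le1_{V_n}u(t)\in L^2 .
\]
Pass to a subsequence which converges weakly in $L^2$ at each of the times $t_j$. By the semigroup property, $g_k(t)$ then converges weakly for every $t>0$. The limit satisfies $P^{V_n}_rg(t)=g(t+r)$, and $g\le h$ on $(0,T)$. Since $\mu(V_n)<\infty$, the definition of $F_n$ gives
\[
\delta/2\le\|g(t)\|_1\le\delta,\qquad0<t\le1/n .
\]

As $s\downarrow0$, the functions $P_{t-s}g(s)$ increase to a bounded entrance law $\eta_t$. We have $\eta\le h$ on $(0,T)$. We also have $\eta\ge g$, and hence $\eta^\circ\ge\eta^n\ge g\neq0$. By Lemma \ref{entrance}(b), $\eta^\circ=P\sigma$ for a nonzero finite measure $\sigma$ on $\hX$. This contradicts \eqref{maximal}.

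\emph{Uniqueness.} Let $(\nu,h)$ be any pair satisfying \eqref{main-eq} and \eqref{hzero}, with $h\ge0$. It suffices to show that every finite measure $\sigma$ on $\hX$ with $P\sigma\le u$ satisfies $\sigma\le\nu$. By $\sigma$-finiteness, $\nu$ is then the largest measure with $P\nu\le u$.

Let $\rho=1_A\nu$, where $\nu(A)<\infty$, and let $\rho'=1_{\hX\setminus A}\nu$. Fix $n$ and $0<t<\min(T,1/n)$. For $s<t$, the inequality $P_s\sigma\le P_s\rho+P_s\rho'+h(s)$ and \eqref{mass} give
\[
(P_s\sigma-P_s\rho)^+(X)\le P_s\sigma(X\setminus F_n)+2P_t\rho'(V_n)+\int_{F_n}h(s)\,d\mu .
\]
By Lemma \ref{entrance}(a),
\[
(\sigma-\nu)^+(\hX)\le(\sigma-\rho)^+(\hX)\le\limsup_{s\downarrow0}P_s\sigma(X\setminus F_n)+2P_t\rho'(V_n).
\]
The last term tends to zero as $A\uparrow\hX$, because $P_t\nu(V_n)<\infty$. Then let $n\to\infty$ and use Lemma \ref{entrance}(c). We obtain $\sigma\le\nu$.

\emph{Regularity.} Let $w(t)=P_t\nu$ and fix $s\in(0,T)$. The functions $P_{t-s}(1_{V_n}w(s))$ are solutions on $(s,T)\times X$. They are dominated by $u$ and increase to $w(t)$. If $X$ is nice, Lemma \ref{compact} shows that $w$ is a solution, and then so is $h$.
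\end{proof}

\begin{theorem}[Widder's theorem, version on $X$]\label{onX}
Assume {\rm(S)}; in particular, either {\rm(F)} or {\rm(H)} suffices. Let $u$ be a nonnegative solution on $(0,T)\times X$. Then $u$ has a trace $\nu_0$, and its remainder $h$ is a nonnegative solution which tends to zero in $L^1_\loc(X)$. Moreover:
\begin{enumerate}
\item[(a)] Under {\rm(F)},
\[
u(t)=P^*_t\nu_0+h(t),\qquad 0<t<T.
\]
This is the only such decomposition with a positive Radon measure on $X$ and a nonnegative function tending to zero in $L^1_\loc(X)$.
\item[(b)] Under {\rm(H)}, $h$ extends by zero.
\end{enumerate}
\end{theorem}

Under (H) and (C) both parts apply, and we recover the global theorem of \cite[Section 6]{ES} with two hypotheses fewer.

\begin{proof}
By Proposition \ref{implications}, $X$ is nice, and each compact set is contained in some $F_n$ up to a null set. The assertions about $h$, including (b), thus follow from Theorem \ref{main} and Proposition \ref{extend}.

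Let $0\le f\in C_c(X)$ have support $K$. By \eqref{mass}, $\int_Ku(s)\,d\mu$ is bounded by some $M$ for small $s$. For small $s<t$, Lemma \ref{minimal} gives
\[
(u(t),f)\ge(u(s),P_{t-s}f)\ge(u(s),f)-M\sup_{r\le t}\|P_rf-f\|_{L^\infty(K)} .
\]
Hence $\liminf_{t\downarrow0}(u(t),f)\ge\limsup_{s\downarrow0}(u(s),f)$, and the trace $\nu_0$ exists. It is also the trace of $w=P\nu$.

Assume (F), and take the continuous version of $P_tf$. Since it is nonnegative,
\[
(w(t),f)=\lim_{s\downarrow0}(w(s),P_tf)\ge\int P_tf\,d\nu_0 .
\]
For the reverse inequality, let $\rho\le\nu$ be finite, and let $\theta\in C_c(X)$ satisfy $1_{V_n}\le\theta\le1$. As $P_s\rho\le u(s)$,
\[
(P_{t+s}\rho,f)=(P_s\rho,P_tf)\le(u(s),\theta P_tf)+\|f\|_\infty P_s\rho(X\setminus F_n).
\]
Let $s\downarrow0$ and then $n\to\infty$. Lemma \ref{entrance}(c) yields $(P_t\rho,f)\le\int P_tf\,d\nu_0$. Letting $\rho\uparrow\nu$, we conclude that $w(t)=P_t^*\nu_0$.

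Suppose that $u(t)=P^*_t\nu_1+h_1(t)$ is another decomposition as in (a). Then $\int P_tf\,d\nu_1\to\int f\,d\nu_0$, so $\nu_1\le\nu_0$ by Fatou's lemma. Furthermore $\int P_tf\,d(\nu_0-\nu_1)=(h_1(t)-h(t),f)\to0$. A second use of Fatou's lemma gives $\nu_1=\nu_0$.
\end{proof}

\section{A converse to Widder's theorem}\label{converse-sec}

In its strongest form, Widder's theory says that integrable data produce weak solutions, that solutions starting from zero extend by zero, and that the trace determines the initial measure. We show that these properties bring back the hypotheses of \cite{ES}.

\begin{theorem}\label{converse}
Let $X$ be locally connected. Then {\rm(H)} and {\rm(C)} both hold if and only if the following three conditions hold.
\begin{itemize}
\item[{\rm(W1)}] $P_tf\in L^2$ for all $t>0$ and all compactly supported $f\in L^1$.
\item[{\rm(W2)}] For every open set $U$ and every $T$, each nonnegative solution on $(0,T)\times U$ which tends to zero in $L^1_\loc(U)$ extends by zero.
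\item[{\rm(W3)}] Nonnegative solutions on $(0,\infty)\times X$ with the same trace have the same initial measure.
\end{itemize}
Moreover, under {\rm(C)}, condition {\rm(H)} is equivalent to {\rm(W2)}.
\end{theorem}

None of the three conditions can be omitted. Only (W1) fails for the zero form on $L^2([0,1])$, only (W2) fails in Section \ref{ex-extend}, and only (W3) fails in Section \ref{ex-collapse}.

\begin{proof}
Condition (C) implies (W1), since $\|P_tf\|_2^2=(P_{2t}f,f)$ for $f\ge0$. Under (H) and (C), conditions (W2) and (W3) follow from Proposition \ref{extend}, Theorem \ref{onX}(a) and the uniqueness in Theorem \ref{main}.

Now assume (W1) and (W2). We use (W3) only in Step 4, to prove (C), so the argument also gives the last assertion of the theorem. For compact $K$, regard $L^p(K)$ as a subspace of $L^p$. By the closed graph theorem, $P_t$ is bounded from $L^1(K)$ to $L^2$. It is therefore bounded from $L^1(K)$ to $\D$, uniformly for $t$ away from zero.

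\emph{Step 1: condition {\rm(S)} holds.} Let $K\subset V\Subset X$ with $K$ compact. Choose $\theta\in\D\cap C_c(V)$ with $0\le\theta\le1$ and $\theta=1$ on an open set $O\supset K$. Put $A=\supp\theta\setminus O$. For $0\le f\in L^1(K)$, the solution $P_tf$ extends by zero on $X\setminus K$. So the seminorm
\[
N(f)=\Big(\int_0^1\Gamma(P_sf)(A)\,ds\Big)^{1/2}
\]
is finite on $L^1(K)$. It is the supremum of the continuous seminorms obtained by integrating over $[\epsilon,1]$, so $N(f)\le C\|f\|_1$ by the uniform boundedness principle. Since $\Gamma(\theta)$ is carried by $A$, for $f\in L^2(K)$ and $t\le1$ we have
\[
|(f,\theta-P_t\theta)|=\Big|\int_0^t\E(P_sf,\theta)\,ds\Big|\le C\sqrt{t\,\E(\theta)}\,\|f\|_1 .
\]
Thus $P_t1_V\ge P_t\theta\ge1-C'\sqrt t$ on $K$, which is \eqref{S2}. In particular, all open sets are nice.

In the next two steps we fix $V\Subset X$ and $\delta>0$. We consider nonnegative solutions $u$ on sets $I\times U$ with $[t-3\delta,t]\subset I$ and $V\Subset U$, and write
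\[
M=\sup_{t-3\delta\le r\le t}\int_Vu(r)\,d\mu .
\]
Constants will not depend on $u$ or $t$.

\emph{Step 2: for each nice cutoff function $\psi$ in $V$,}
\begin{equation}\label{L1energy}
\int_{t-\delta}^t\E_1(\psi u(r))\,dr\le CM^2 .
\end{equation}
By \eqref{cacc}, it suffices to bound $\int_{t-2\delta}^tQ_\psi(u)\,dr$ when $M\le1$. Suppose there is no such bound. Let $\delta_n=\delta/n$. Since $Q_\psi$ is increasing, (W1) provides constants $C_n$ with
\[
\int_{\delta_n}^{2\delta_n}Q_\psi(P^V_rf)\,dr\le C_n^2\qquad\text{if }f\ge0\text{ and }\int_Vf\,d\mu\le1 .
\]
Divide $[t-2\delta,t]$ into $2n$ equal parts, select the part with the largest integral, and translate time. In this way we find nonnegative solutions $u_n$ near $[0,2\delta_n]\times\overline V$ with
\[
\sup_{0\le r\le2\delta_n}\int_Vu_n(r)\,d\mu\le1,\qquad\int_{\delta_n}^{2\delta_n}Q_\psi(u_n(r))\,dr\ge(C_n+4^n)^2 .
\]
On $V$, define
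\[
h_n(r)=\begin{cases}u_n(r)-P^V_ru_n(0),&0<r\le2\delta_n,\\ P^V_{r-2\delta_n}h_n(2\delta_n),&r>2\delta_n.\end{cases}
\]
By Lemmas \ref{minimal} and \ref{glue}, $h_n$ is a nonnegative solution on $(0,\infty)\times V$. Its norm in $L^1(V)$ is at most $1$ and tends to zero as $r\downarrow0$. The triangle inequality gives $\int_{\delta_n}^{2\delta_n}Q_\psi(h_n)\,dr\ge16^n$.

Let $h=\sum_n2^{-n}h_n$ and $\epsilon>0$. For $r>\epsilon$, the terms with $2\delta_n<\epsilon$ add up to $P^V_{r-\epsilon}f$ for some $0\le f\in L^1(V)$, and this is a solution by (W1). So $h$ is a solution on $(0,\infty)\times V$. It tends to zero in $L^1(V)$ by dominated convergence. By (W2) it extends by zero, and hence $\int_0^{2\delta}Q_\psi(h)\,dr<\infty$. But $h\ge2^{-n}h_n$, so this integral is at least $4^n$ for every $n$, a contradiction.

\emph{Step 3: for each compact $K\subset V$,}
\begin{equation}\label{L1sup}
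\|u(t)\|_{L^\infty(K)}\le CM .
\end{equation}
Let $\psi$ be nice in $V$ and equal to $1$ on an open set $O\supset K$. Let $\psi_1$ be nice in $V\setminus K$ and equal to $1$ near $\supp\psi\setminus O$. Take $0\le f\in L^2(K)$ with $\|f\|_1=1$. By \eqref{duhamel} and Lemma \ref{forms},
\[
(u(t),f)=\big(P_{\delta/2}[\psi u(t-\delta)],P_{\delta/2}f\big)+\int_{t-\delta}^tB_\psi\big(\psi_1u(r),\psi_1P_{t-r}f\big)\,dr .
\]
The first term is at most $CM$ by (W1). The function $P_rf$, extended by zero, is a solution on $\R\times(X\setminus K)$ of mass at most $1$. Step 2, applied in a set $V'\Subset X\setminus K$ containing $\supp\psi_1$, gives $\int_0^\delta\E_1(\psi_1P_rf)\,dr\le C$. Together with \eqref{L1energy} for $\psi_1u$, this bounds the second term by $CM$.

\emph{Step 4: {\rm(W3)} implies {\rm(C)}.} Let $f_n\in L^2$ be probability densities whose supports shrink to a point $x$. Along a subsequence, $P_tf_n$ converges weakly in $L^2$ for all $t>0$. The limit $k$ satisfies $P_rk(t)=k(t+r)$, so it is a nonnegative solution. It has mass at most $1$, and its trace is $\delta_x$ by (S).

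Write $k=P\nu+h$. By Theorem \ref{onX}, $P\nu$ also has trace $\delta_x$, so $\|h(s)\|_1\le1-P_s\nu(X)\to0$. Since $h(t)=P_{t-s}h(s)$, we get $h=0$. By (W3), then, $k=k_x$ depends only on $x$. Consequently, for $g\in L^2$, the function $P_tg$ has the essential limit $(k_x(t),g)$ at every point $x$. These limits form a continuous version of $P_tg$.

Let $p(t,x,\cdot)$ be the continuous version of $k_x(t)$, namely
\[
p(t,x,y)=(k_x(t-\epsilon),k_y(\epsilon)),\qquad0<\epsilon<t .
\]
This is a heat kernel. It is symmetric, locally bounded and separately continuous in $x,y$. Let $O\Subset V\Subset V'\Subset X$, $x,y\in O$ and $\epsilon\le t/2$. With $g=1_{X\setminus V'}k_x(t-\epsilon)$,
\[
p(t,x,y)=\int_{V'}p(t-\epsilon,x,z)\,p(\epsilon,y,z)\,\mu(dz)+P_\epsilon g(y).
\]
The integral is continuous in $(x,y)$ by dominated convergence. The solution $P_rg$ extends by zero on $V'$, so \eqref{L1sup} with $\delta=1$ gives
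\[
\sup_OP_\epsilon g\le C\sup_{r\le\epsilon}(g,P_r1_V-1_V)\le C\|k_x(t/2)\|_2\sup_{r\le\epsilon}\|P_r1_V-1_V\|_2 .
\]
This tends to zero with $\epsilon$, uniformly in $x\in O$. Hence $p(t,\cdot,\cdot)$ is continuous for each $t$, and so $x\mapsto k_x(t)$ is continuous in the norm of $L^2$. The formula $p(t,x,y)=(P_{t-2\epsilon}k_x(\epsilon),k_y(\epsilon))$ now gives (C).

\emph{Step 5: {\rm(C)} implies {\rm(H)}.} Let $U$ be open and connected, and let $K_0\subset U$ be a compact neighborhood of a point $x$. By \eqref{S1}, $\omega(t)=\|1-P^U_t1\|_{L^\infty(K_0)}$ decreases to zero as $t\downarrow0$. For $0\le f\in L^2(K_0)$, the nonnegative solution $P_tf-P_t^Uf$ on $U$ has mass at most $\omega(t)\|f\|_1$. It extends by zero, and \eqref{L1sup} with $\delta=1$ gives
\[
P^U_tf\ge P_tf-C\omega(t)\|f\|_1\qquad\text{on }K_0 .
\]
Choose $g\in C_c(X)$ with $g(x)=1$. The Cauchy--Schwarz inequality gives $p(2t,x,x)\ge P_tg(x)^2/\|g\|_2^2$, which stays away from zero as $t\downarrow0$. Therefore, for every small $\epsilon>0$, there are a neighborhood $O\Subset U$ of $x$ and a constant $\gamma>0$ such that
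\begin{equation}\label{lower}
P^U_\epsilon f\ge\gamma\,(f,1_O)\,1_O\qquad\text{for all }f\ge0 .
\end{equation}

Up to null sets, a $P^U$-invariant set either contains such an $O$ or misses it. Since $U$ is connected, $P^U$ is irreducible. An irreducible, positivity preserving, self-adjoint semigroup is positivity improving \cite[Theorem XIII.44]{RS}. Thus $(P^U_r1_O,1_{O'})$ is a strictly positive continuous function of $r>0$, for any two of these neighborhoods.

Now take $K,a,b,c,d$ as in (H), and choose $V$ with $K\subset V\Subset U$. Cover $\overline V$ by finitely many sets $O_i$ satisfying \eqref{lower} with $\epsilon_i<(c-b)/3$. For $f\ge0$ and $r\in[c-b,d]$,
\[
P^U_rf\ge\gamma_i\gamma_j\,\big(P^U_{r-\epsilon_i-\epsilon_j}1_{O_j},1_{O_i}\big)\,(f,1_{O_j})\qquad\text{on }O_i .
\]
Hence $P^U_rf\ge\gamma\int_Vf\,d\mu$ on $V$, with $\gamma>0$ independent of $f$ and $r$. Let $u$ be a nonnegative solution on $(0,T)\times U$. By \eqref{L1sup} with $\delta=a/6$ and Lemma \ref{minimal},
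\[
\esssup_{[a,b]\times K}u\le C\sup_{a/2\le s\le b}\int_Vu(s)\,d\mu\le\frac C\gamma\essinf_{[c,d]\times K}u . \qedhere
\]
\end{proof}

\section{Conditions for the remainder to vanish}

Sufficient conditions for $h=0$ are given in \cite{KT,IM} and \cite[Section 7]{ES}, and conditions for nonuniqueness are surveyed in \cite{P}. The next theorem gives a condition which is both necessary and sufficient. The necessity is the usual compactness argument of Martin boundary theory. We write $y\to\infty$ when $y$ leaves every compact set, so the condition is vacuous for compact $X$.

\begin{theorem}\label{unique}
Let $X$ be connected, assume {\rm(H)} and {\rm(C)}, and fix $o\in X$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $T$, every nonnegative solution on $(0,T)\times X$ equals $\int p(t,x,y)\,\nu_0(dy)$, where $\nu_0$ is its trace.
\item[(ii)] For all $0<s<t$, $\displaystyle\lim_{y\to\infty}\frac{p(s,o,y)}{p(t,o,y)}=0$.
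\end{enumerate}
\end{theorem}

\begin{proof}
By Steps 4 and 5 above, $p$ is strictly positive and $p(\cdot,\cdot,y)$ is a solution with trace $\delta_y$. It extends by zero on $X\setminus\{y\}$. Every compact set lies in a connected $V\Subset X$, and (H) applies on $V$ to these extensions, uniformly in $y\notin V$.

Suppose that (ii) fails for some $s<t$, so that the quotient is bounded below along a sequence $y_n\to\infty$. Let $v_n=p(\cdot,\cdot,y_n)/p(t,o,y_n)$, extended by zero. By (H), for large $n$ these functions are uniformly bounded on each compact subset of $(-\infty,t)\times X$, and uniformly bounded away from zero on each compact subset of $(s,t)\times X$. Lemma \ref{compact} produces a nonzero nonnegative solution on $(-\infty,t)\times X$ which vanishes at nonpositive times. So (i) fails.

Now assume (ii), and let $h$ be the remainder of a nonnegative solution on $(0,T)\times X$. Fix $t,\delta>0$ with $t+\delta<T$, and a nonzero $f\ge0$ in $C_c(X)$. For $a\ge0$, $s\in[a,a+\delta/4]$ and $y$ outside a fixed compact set, (H) gives
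\[
P_sf(y)\le Cp(a+\delta/2,o,y),\qquad p(a+3\delta/4,o,y)\le CP_{s+\delta}f(y).
\]
Finitely many such intervals cover $[0,t]$. So for each $\epsilon>0$, (ii) provides a function $0\le\theta\in\D\cap C_c(X)$ with
\[
P_sf\le\epsilon P_{s+\delta}f+\theta,\qquad0\le s\le t .
\]

Take equally spaced times $0<r_0<\dots<r_N=t$, with step $\tau$. Put $d_0=h(r_0)$ and $d_j=h(r_j)-P_\tau h(r_{j-1})$ for $j\ge1$. These functions are nonnegative by Lemma \ref{minimal}, and $h(t)=\sum_jP_{t-r_j}d_j$. Therefore
\begin{equation}\label{telescope}
(h(t),f)\le\epsilon\,(h(t),P_\delta f)+\sum_{j=0}^N(d_j,\theta)\le\epsilon\,(h(t+\delta),f)+(h(r_0),\theta)+\sum_{j=1}^N(d_j,\theta).
\end{equation}
Let $\psi$ be a nice cutoff function equal to $1$ near $\supp\theta$. Then $B_\psi(\cdot,\theta)=0$ by Lemma \ref{forms}, and \eqref{duhamel} gives
\[
(d_j,\theta)\le(\psi h(r_j),\theta)-(\psi h(r_{j-1}),P_\tau\theta)=\int_{r_{j-1}}^{r_j}B_\psi\big(h(r),P_{r_j-r}\theta-\theta\big)\,dr .
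\]
The last sum in \eqref{telescope} is thus at most
\[
C\sup_{r\le\tau}\E_1(P_r\theta-\theta)^{1/2}\int_{r_0}^t\E_1(h^\sharp(r))^{1/2}\,dr,
\]
which tends to zero as $N\to\infty$ with $r_0$ fixed. Next let $r_0\downarrow0$, and finally $\epsilon\downarrow0$. We obtain $(h(t),f)=0$, so $h=0$.
\end{proof}

The remainder can also vanish when there is no Harnack inequality and no heat kernel.

\begin{proposition}\label{torus}
In the setting of Section \ref{ex-torus}, with $A$ arbitrary, every nonnegative solution on $(0,T)\times\R^k\times\T^\infty$ is of the form $u(t)=\nu_0*\mu^A_t$ for a unique Radon measure $\nu_0$.
\end{proposition}

\begin{proof}
By Theorem \ref{onX}(a), we need only show that $h=0$. Let $\bar h(t,x)$ be the average of $h(t,x,\cdot)$ over $\T^\infty$. Testing \eqref{weak} with functions in $C_c^\infty(\R^k)$ shows that $\partial_t\bar h=\sum_{i,j\le k}a_{ij}\partial_i\partial_j\bar h$ in the sense of distributions. Since $\bar h(t)\to0$ in $L^1_\loc$, its extension by zero is a distributional solution on $(-\infty,T)\times\R^k$, and hence is smooth. The classical uniqueness theorem \cite{W,Ar} gives $\bar h=0$; for $k=0$ this is immediate. As $h\ge0$, we conclude that $h=0$.
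\end{proof}

\appendix

\section{Energy measures}\label{app-energy}

We normalize the energy measure by $\E(f,g)=\int d\Gamma(f,g)$, write $\Gamma(f)=\Gamma(f,f)$, and use quasi-continuous versions of integrands. Energy measures satisfy the Leibniz rule and the Cauchy--Schwarz inequality. They do not charge sets of zero capacity, and they decrease under normal contractions. Also, $\Gamma(f)$ vanishes on any open set where $f$ is constant. See \cite[Section 3.2]{FOT}.

\begin{lemma}\label{forms}
Let $\psi$ be a nice cutoff function. The forms $Q_\psi$ and $B_\psi$ are bounded on $\D$, and
\begin{equation}\label{Qid}
\E_1(\psi f)=\E(f,\psi^2f)+Q_\psi(f),\qquad f\in\D .
\end{equation}
If $|f|\le|g|$ near $\supp\psi$, then $Q_\psi(f)\le Q_\psi(g)$. If $\psi=1$ on an open set $O$, then $B_\psi(f,g)$ depends only on the values of $f$ and $g$ near $\supp\psi\setminus O$.
\end{lemma}

\begin{proof}
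For bounded $f,g\in\D$, the Leibniz rule gives \eqref{Qid} and
\[
B_\psi(f,g)=\int f\,d\Gamma(\psi,g)-\int g\,d\Gamma(\psi,f).
\]
As $\Gamma(\psi)$ is carried by $\supp\psi\setminus O$, this expression vanishes if $f$ or $g$ vanishes near that set. Truncation extends both conclusions to all of $\D$, since multiplication by $\psi$ is bounded. The boundedness of $Q_\psi$ follows from \eqref{Qid}. Finally, an inequality between quasi-continuous functions which holds almost everywhere on an open set holds quasi-everywhere on it. This gives the monotonicity of $Q_\psi$.
\end{proof}

\section{Exit times and cutoff functions}\label{app-cutoff}

Here we prove Proposition \ref{implications}. It is convenient to introduce one more condition.
\begin{itemize}
\item[(A)] For $f\in C_c(X)$, $V\Subset X$ and $\epsilon>0$, there is $v$ in the domain of $L$ with $v,Lv\in L^\infty$ and $|v-f|\le\epsilon$ on $V$.
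\end{itemize}

\begin{proof}[Proof of Proposition \ref{implications}]
(a) We show that (S) $\Rightarrow$ (A) $\Rightarrow$ \eqref{S1} $\Rightarrow$ \eqref{S2} $\Rightarrow$ (S). For the first implication, take $v=t^{-1}\int_0^tP_sf\,ds$ with $t$ small, and note that $Lv=(f-P_tf)/t$.

Assume (A), and let $K\subset V$ be compact. Choose $f\in C_c(V)$ with $1_K\le f\le1$, and let $v$ be as in (A). Put $C=\|Lv\|_\infty$ and $\phi=1_V(v-\epsilon)^+$. Then $\phi=\theta\,(v-\epsilon)^+$ for any $\theta\in\D\cap C_c(V)$ equal to $1$ on $\supp f$, so $\phi\in\D(V)$. Also $\phi\le1$, and $\phi\ge1-2\epsilon$ on $K$. We have
\[
P_t(v-\epsilon)^+\ge(P_tv-\epsilon)^+\ge(v-\epsilon)^+-Ct .
\]
Dividing by $t$ and letting $t\downarrow0$, we find that $\E(\phi,g)=\E((v-\epsilon)^+,g)\le C\|g\|_1$ for $0\le g\in\D(V)$. Hence, for $0\le g\in L^2(V)$,
\[
(\phi-P^V_t\phi,g)=\int_0^t\E(\phi,P^V_sg)\,ds\le Ct\|g\|_1 .
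\]
Thus $P^V_t1\ge P_t^V\phi\ge1-2\epsilon-Ct$ on $K$, which proves \eqref{S1}.

Clearly \eqref{S1} implies \eqref{S2}. Finally, if $f\in C_c(X)$ has oscillation at most $\epsilon$ on $V$, then
\[
|P_tf-f|\le2\epsilon+2\|f\|_\infty(1-P_t1_V)\qquad\text{on }V.
\]
A finite covering argument now shows that \eqref{S2} implies (S).

(b) Let $K\subset V\Subset U$ with $K$ compact. Choose $f\in C_c(V)$ with $0\le f\le1$ and $f=1$ near $K$. Take $v$ as in (A) with $\epsilon=1/3$, and set $\psi=1_V\min\{(3v-1)^+,1\}$. As above, $\psi\in\D$. It equals $1$ near $K$, vanishes off $\supp f$, and satisfies $\Gamma(\psi)\le9\Gamma(v)$. For bounded $g\in\D$,
\begin{align*}
\int g^2\,d\Gamma(v)&=(Lv,vg^2)-2\int vg\,d\Gamma(v,g)\\
&\le\|v\|_\infty\|Lv\|_\infty\|g\|_2^2+\frac12\int g^2\,d\Gamma(v)+2\|v\|_\infty^2\,\E(g).
\end{align*}
Therefore $\E(\psi g)\le2\E(g)+18\int g^2\,d\Gamma(v)\le C\E_1(g)$. By density, $\psi\D\subset\D$.

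(c) Assume (F) and let $f\in C_c(X)$. For each $x$, the value $P_sf(x)$ of the continuous version is measurable in $s$, being a limit of averages over small balls. By dominated convergence, the functions $v_n=n\int_0^{1/n}P_sf\,ds$ are continuous. They converge boundedly and pointwise to $f$, hence weakly in $C(\overline V)$. By Mazur's theorem, suitable convex combinations converge uniformly on $\overline V$. This proves (A), and so (S).

Assume (H). By local connectedness, it suffices to prove \eqref{S1} for connected $V\Subset X$. Take $\theta\in\D\cap C_c(X)$ with $\theta=1$ on $V$. Set $e(t)=\theta-P^V_t1$ for $t>0$, and $e(t)=0$ for $t\le0$. Then $e\in L^2_\loc(\R;\D)$. For $g\in\D(V)$, the function $(e(t),g)$ is continuous on $\R$, with derivative $-\E(e(t),g)$ for $t\ne0$.

Let $\rho$ be a smooth probability density supported in $(0,\epsilon)$. The convolution $e*\rho$ is a smooth map from $\R$ to $\D$, and its derivative $z$ is a solution on $\R\times V$. On $V$, the function $e$ is nondecreasing in time and takes values in $[0,1]$. So $z\ge0$ and $\int_2^3z\,dt\le1$ there. For compact $K\subset V$ of positive measure, (H) gives, after a shift of time,
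\[
\esssup_{[0,1]\times K}z\le C\essinf_{[2,3]\times K}z\le C,
\]
with $C$ independent of $\rho$. Hence $(e*\rho)(t)\le Ct$ on $K$ for $0<t\le1$. Letting $\epsilon\downarrow0$, we get $1-P^V_t1\le Ct$ on $K$, and \eqref{S1} follows.

Finally, (C) makes $P_tf$ continuous for $f\in C_c(X)$. Since $\mu$ has full support, (S) then gives locally uniform convergence to $f$, and (F) holds.
\end{proof}

\end{document}
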